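# Prescribing the Homotopy Groups of Classifying Spaces for Commutativity and Nilpotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a discrete group $G$ let $B(q,G)\subset BG$ be the union of the classifying spaces of its subgroups of nilpotency class less than $q$, and let $E(q,G)$ be the induced $G$-covering. We prove that for each $q\geq 2$ every sequence of abelian groups is the sequence of higher homotopy groups of $B(q,G)$ for some torsion-free nilpotent group $G$. For $q\geq 3$ we realize as $E(q,G)$ every connected product of abelian Eilenberg–Mac Lane spaces, and a class of rational spaces which exhibits all positively graded rational Lie algebras of finite type. For $q=2$ the simply connected ones among these spaces occur as universal coverings of the classifying space for commutativity.

## 1. Introduction

Adem, Cohen and Torres-Giese [2] introduced a filtration
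$$B(2,G)\subset B(3,G)\subset\dots\subset BG$$
in which $B(q,G)$ is built from the tuples of elements generating a subgroup of class less than $q$. Its first term is known as the classifying space for commutativity. For discrete $G$ the homotopy fibre $E(q,G)$ of the inclusion into $BG$ is a covering of $B(q,G)$. It is equivalent to the poset of cosets of the subgroups of class less than $q$, so its connectivity measures higher generation in the sense of Abels and Holz [1] (see also [16]).

We are concerned with the problem of which homotopy groups these spaces can have. They are aspherical for transitively commutative groups and $q=2$, and it was asked in [2] whether they are aspherical for all finite groups. Okay showed that they are not [11]: for extraspecial $p$-groups the universal covering of $B(2,G)$ can be a wedge of spheres of large dimension [12]. There are also restrictions. The group $\pi_1E(2,G)$ maps onto $[G,G]$, so $E(2,G)$ is contractible as soon as it is simply connected [3], [11]. Gritschacher and Villarreal [8] obtained restrictions of a similar kind on $E(3,G)$ for groups of class at most $3$ satisfying additional hypotheses.

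None of these results allows one to prescribe a homotopy group. For $BG$ itself the model for such a statement is the theorem of Kan and Thurston [9], which prescribes the homology. We show that the higher homotopy groups of $B(q,G)$ are subject to no restriction at all: given $q\geq2$ and abelian groups $P_2,P_3,\dots$, there is a torsion-free nilpotent group $G$ of class at most $q$ with
$$\pi_nB(q,G)\cong P_n\qquad\text{for all } n\geq 2$$
(Corollary 7.2). If $q\geq3$ we may also choose an abelian group $P_1$, and we obtain a weak equivalence
$$E(q,G)\simeq\prod_{n\geq1}K(P_n,n)$$
(Theorem 7.1). Thus $S^1$, $\mathbb{C}P^\infty$ and $K(\mathbb Z/2,n)$ are coset posets of this kind. The same construction realizes every simply connected rational space of finite type whose minimal model has positive weights bounded by the degrees (Theorem 7.3). We do not realize all homotopy types; see Remark 7.5.

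The difficulty lies in removing unwanted homotopy classes. To attach a cell we have to make certain subgroups of a larger group nilpotent of class less than $q$, and this forces the same property on infinitely many others. We do not list these additional subgroups. Instead we retract them onto the intended ones by a map which is not a homomorphism, but is one on each of them (Proposition 4.5). The classes which are meant to survive are recorded by a homotopy colimit formed in chain complexes rather than in spaces.

Sections 2 and 3 translate the problem into one about families of subgroups of a free abelian group. Section 4 contains the attaching construction, which is iterated in Section 5. In Section 6 we set up the two invariants that steer the iteration, and Section 7 collects the results. A lemma on extending multilinear forms, which accounts for the difference between $q=2$ and $q\geq3$, is proved in the Appendix.

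## 2. Simplicial prerequisites

We fix $q\geq2$. A poset is identified with its nerve. For an abelian group $A$ we write $A^*=\mathrm{Hom}(A,\mathbb Q)$.

**2.1** For a set $Z$ let $EZ$ be the simplicial set of all tuples $(z_0,\dots,z_k)$ in $Z$. It is contractible if $Z\neq\emptyset$, and a surjection $Z'\to Z$ induces a trivial Kan fibration $EZ'\to EZ$.

Put $\Gamma^1H=H$ and $\Gamma^{i+1}H=[\Gamma^iH,H]$. Then $E(q,G)\subset EG$ consists of the tuples $(g_0,\dots,g_k)$ such that the group $H$ generated by all $g_i^{-1}g_j$ has $\Gamma^qH=1$. The group $G$ acts freely by left translation, with quotient $B(q,G)$.

**2.2 Definition:** A *family* $(V,\mathcal F)$ is a free abelian group $V$ with a non-empty set $\mathcal F$ of finitely generated subgroups which is closed under taking subgroups. We write $(V,\mathcal F)\subset(V',\mathcal F')$ if $V\subset V'$ and $\mathcal F\subset\mathcal F'$.

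A *morphism* $\rho:\mathcal F'\to\mathcal F$ is a map of sets $\bigcup\mathcal F'\to\bigcup\mathcal F$ whose restriction to each $A\in\mathcal F'$ is a homomorphism with $\rho(A)\in\mathcal F$. It is a *retraction* if $\mathcal F\subset\mathcal F'$ and $\rho$ is the identity on $\bigcup\mathcal F$.

**2.3** We use three models of the space of a family, each based at $0$.

- $\mathcal C(V,\mathcal F)$ is the poset of cosets $c=v+A_c$ with $A_c\in\mathcal F$.
- $E(V,\mathcal F)\subset EV$ consists of the tuples contained in such a coset.
- $D(V,\mathcal F)$ has as $k$-simplices the $(c_0\subseteq\dots\subseteq c_k;\,v_0,\dots,v_k)$ with $c_i\in\mathcal C(V,\mathcal F)$ and all $v_i\in c_0$.

**2.4 Lemma:**

1. The projections $\mathcal C(V,\mathcal F)\leftarrow D(V,\mathcal F)\to E(V,\mathcal F)$ are weak equivalences.
2. Let $p:V_1\to V$ be an epimorphism of free abelian groups, and let $\mathcal F_1$ consist of the finitely generated $A\subset V_1$ with $p(A)\in\mathcal F$. Then $\mathcal C(V_1,\mathcal F_1)\to\mathcal C(V,\mathcal F)$ is a weak equivalence.
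3. For each class in $\pi_n\mathcal C(V,\mathcal F)$ there are a finite triangulation $K$ of $S^n$ and a based map $g$ from its vertex set to $V$, such that the class is represented by sending a simplex $\sigma$ to the smallest coset containing $g(\sigma)$.

**Proof** (1) $D$ is the diagonal of the bisimplicial set of all $(c_0\subseteq\dots\subseteq c_k;v_0,\dots,v_l)$ with $v_i\in c_0$. For a fixed chain the tuples form $Ec_0$. For a fixed tuple the chains form the nerve of a poset with a least element. Both are contractible.

(2) On the models $E$ the map is a pullback of $EV_1\to EV$.

(3) Consider the simplicial complex of finite non-empty subsets of $V$ which lie in a coset from $\mathcal C(V,\mathcal F)$. Taking the smallest such coset maps its face poset to $\mathcal C(V,\mathcal F)$. The faces contained in a given coset form a directed poset, so this is a weak equivalence by Quillen's Theorem A [13]. Now use simplicial approximation. □

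**2.5 The family of a simplicial complex.** For a finite set $S$ let $A(S)\subset\mathbb Z^S$ be the group of formal sums $\sum x_s\,s$ with $\sum x_s=0$. Let $J$ be a finite simplicial complex with vertex set $S$ and base vertex $o$, and let $\mathcal P_J$ be its poset of non-empty simplices. Let $\mathcal F_J$ consist of the subgroups of the groups $A(\tau)$ with $\tau\in J$. There is a map of posets
$$\kappa_J:\mathcal P_J\to\mathcal C(A(S),\mathcal F_J),\qquad \tau\mapsto (s-o)+A(\tau)\quad\text{for any } s\in\tau .$$
The tori $BA(\tau)$ are those which make up the level sets studied by Bestvina and Brady [4].

**2.6** For a functor $F$ from a poset $\mathcal P$ to abelian groups, $H_*(\mathcal P;F)$ is the homology of the complex $\bigoplus_{p_0<\dots<p_k}F(p_0)$. Cohomology with contravariant coefficients is defined dually. A map of posets which has a left adjoint induces isomorphisms on both, for all coefficients.

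This applies to $\mathcal P_J\cup\{\emptyset\}\to\mathcal F_J$, $\tau\mapsto A(\tau)$, whose left adjoint sends a subgroup to its support. Hence the (co)homology of $\mathcal F_J$ can be computed on $\mathcal P_J$ whenever the coefficients vanish on the zero subgroup.

## 3. Lie forms and nilpotent groups

Let $\theta$ be the endomorphism of $V^{\otimes q}$ given by the iterated commutator in the tensor algebra,
$$\theta(v_1\otimes\dots\otimes v_q)=[\dots[[v_1,v_2],v_3],\dots,v_q].$$
The Dynkin–Specht–Wever theorem says that $\theta^2=q\theta$ (see [14]).

**3.1 Definition:** A *Lie form* on $V$ is a homomorphism $\omega:V^{\otimes q}\to\mathbb Q$ with $\omega\theta=q\omega$. It *vanishes on* a subgroup $A$ if it is zero on $A^{\otimes q}$. A family $(V,\mathcal F)$ is *definable* if there is a set of Lie forms such that $\mathcal F$ consists of the finitely generated subgroups on which all of them vanish.

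For every homomorphism $\varphi:V^{\otimes q}\to\mathbb Q$ the composite $\varphi\theta$ is a Lie form. Lie forms vanish on cyclic subgroups, so the space of a definable family is connected.

**3.2 Proposition:** For each definable family $(V,\mathcal F)$ there are a torsion-free nilpotent group $G$ of class at most $q$ and a weak equivalence $E(q,G)\to E(V,\mathcal F)$. If $V$ is countable, so is $G$.

**Proof** Let $I\subset V^{\otimes q}$ be the common kernel of a set of defining forms. Consider the graded quotient
$$R=\mathbb Z\oplus V\oplus\dots\oplus V^{\otimes(q-1)}\oplus (V^{\otimes q}/I)$$
of the tensor ring, and put $G=1+R_{\geq1}$. For $a\in R_{\geq i}$ and $b\in R_{\geq j}$ the group commutator of $1+a$ and $1+b$ is congruent to $1+ab-ba$ modulo $R_{\geq i+j+1}$. So the groups $1+R_{\geq i}$ form a central series of length $q$ with torsion-free quotients.

The component of degree one is an epimorphism $p:G\to V$, and the left-normed commutator of $g_1,\dots,g_q$ equals
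$$1+\theta(pg_1\otimes\dots\otimes pg_q)\quad \bmod I .$$
Since $\omega\theta=q\omega$, this is trivial if and only if all defining forms are zero on $pg_1\otimes\dots\otimes pg_q$. A finitely generated subgroup $H$ therefore satisfies $\Gamma^qH=1$ if and only if $p(H)\in\mathcal F$. So $E(q,G)\to E(V,\mathcal F)$ is a pullback of $EG\to EV$. □

**3.3 Lemma:** For $x,y\in V^*$ there is a Lie form which vanishes on a subgroup $A$ if and only if $x|_A$ and $y|_A$ are linearly dependent.

**Proof** Take $(x\otimes y\otimes\dots\otimes y)\theta$. If the restrictions are dependent, the form on $A$ is pulled back from a vector space of dimension at most one, where $\theta=0$. Otherwise choose $a,b\in A\otimes\mathbb Q$ dual to $x,y$. The value on $a\otimes b\otimes\dots\otimes b$ is the coefficient of the word $ab\cdots b$ in $[\dots[a,b],\dots,b]$, which is $1$. □

**3.4 Lemma:** Let $J$ be a finite simplicial complex with vertex set $S$. Suppose we are given Lie forms on the groups $A(\tau)$, $\tau\in J$, which are compatible under restriction. If $q\geq3$, or if $q=2$ and $H^2(J;\mathbb Q)=0$, they are the restrictions of one Lie form on $A(S)$.

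The proof is given in Appendix A.

## 4. The attaching construction

**4.1 Definition:** An inclusion $(V,\mathcal F)\subset(V',\mathcal F')$ of definable families is an *extension* if $V'/V$ is free and each Lie form on $V$ which vanishes on $\mathcal F$ extends to a Lie form on $V'$ which vanishes on $\mathcal F'$.

In this case the members of $\mathcal F'$ contained in $V$ are exactly those of $\mathcal F$.

The union of a continuous well-ordered chain of extensions is definable and is an extension of each term. Indeed, Lie forms can be extended along the chain by transfinite recursion. A finitely generated subgroup not belonging to the union of the families lies in some term, and is excluded by a form on that term.

**4.2 Definition:** Let $K\subset L$ be finite simplicial complexes with vertex sets $S$ and $S\sqcup T$, and with a base vertex $o\in S$. The pair $(L,K)$ is *admissible* if

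1. $K$ is the full subcomplex of $L$ on $S$,
2. a set of vertices meeting $T$ is a simplex of $L$ provided all its two-element subsets which meet $T$ are edges,
3. each Lie form on $A(S)$ vanishing on $\mathcal F_K$ extends to a Lie form on $A(S\sqcup T)$ vanishing on $\mathcal F_L$.

We say that $K$ is *embedded* in $(V,\mathcal F)$ if we are given a decomposition $V=A(S)\oplus Y$ with $\mathcal F_K\subset\mathcal F$. We then put
$$V'=A(S\sqcup T)\oplus Y\supset V .$$
This group carries the family $\mathcal F\cup\mathcal F_L$, and condition (1) gives $\mathcal F\cap\mathcal F_L=\mathcal F_K$.

**4.3 Spheres.** For $n\geq1$ let $L$ be the barycentric subdivision of $\partial\Delta^{n+1}$ and let $K$ be one of its vertices. This pair is admissible, because $L$ is a flag complex and $A(S)=0$. The complex $K$ is embedded in every family.

**4.4 Cones.** Let $K$ be a finite triangulation of $S^n$ with $n\geq1$, and assume $n\geq2$ if $q=2$. Let $T$ consist of a vertex $w$ and a vertex $b_\sigma$ for each $\sigma\in\mathcal P_K$. Define $CK$ to be the complex of all subsets of the sets
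$$\sigma_0\cup\{b_{\sigma_0},\dots,b_{\sigma_k}\}\qquad\text{and}\qquad\{b_{\sigma_0},\dots,b_{\sigma_k},w\},\qquad\sigma_0\subsetneq\dots\subsetneq\sigma_k .$$
We claim that $CK$ is contractible and that $(CK,K)$ is admissible.

Let $N$ be the full subcomplex on the vertices other than $w$. It is the union of the full subcomplexes $N_\sigma$ on $\sigma\cup\{b_\nu:\nu\subseteq\sigma\}$. Each $N_\sigma$ is a cone with apex $b_\sigma$, and $N_\sigma\cap N_{\sigma'}=N_{\sigma\cap\sigma'}$. By induction on the simplices of $K$, the inclusion of the barycentric subdivision $\mathrm{sd}\,K$ into $N$ is a homotopy equivalence. Since $CK=N\cup (w*\mathrm{sd}\,K)$, it is contractible.

Condition (1) is clear. In a set as in (2) the vertices $b_\sigma$ form a chain. If the set contains $w$, it contains no vertex of $S$. Otherwise its vertices from $S$ lie in the smallest member of the chain. In both cases it is a simplex.

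For (3) we apply Lemma 3.4 to the union $J$ of $CK$ and the full simplex on $S$, taking the given form on $A(S)$ and zero on the simplices of $CK$. We have $J\simeq S^{n+1}$, so $H^2(J;\mathbb Q)=0$ for $n\geq2$.

**4.5 Proposition:** Let $(L,K)$ be admissible and let $K$ be embedded in a definable family $(V,\mathcal F)$. Then there are an extension $(V',\mathcal F')$ of $(V,\mathcal F)$ with $\mathcal F_L\subset\mathcal F'$ and a retraction
$$\rho:\mathcal F'\to\mathcal F\cup\mathcal F_L .$$

The decomposition of supports in the proof is a linear version of the one in Servatius' description of centralizers in graph groups [15].

**Proof** Let $\mathcal F'$ be defined by all Lie forms on $V'$ which vanish on $\mathcal F\cup\mathcal F_L$.

*Extension of forms.* Write $W=A(S\sqcup T)$. Let $p:V'\to W$ be the projection. Let $r:V'\to V$ be the identity on $Y$ and on $W$ be induced by sending all vertices of $T$ to $o$. Let $\omega$ be a Lie form on $V$ vanishing on $\mathcal F$, and let $\eta$ be an extension of $\omega|_{A(S)}$ to $W$ as in 4.2(3). The Lie form
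$$r^*\omega+p^*\big(\eta-(r^*\omega)|_W\big)$$
restricts to $\omega$ on $V$ and to $\eta$ on $W$. It vanishes on $\mathcal F\cup\mathcal F_L$ and hence on $\mathcal F'$. So $(V',\mathcal F')$ is an extension.

*Definition of $\rho$.* For $s\in S\sqcup T$ let $x_s:V'\to\mathbb Z$ be the $s$-th coordinate of $p$. Then $V$ is the common kernel of the $x_t$ with $t\in T$. Let $\mathcal G$ be the graph on $S\sqcup T$ whose edges are the pairs which meet $T$ and are *not* edges of $L$. Order the vertices totally so that $T$ comes after $S$. For $s\in\Sigma\subset S\sqcup T$ let $m_\Sigma(s)$ be the largest vertex in the component of $s$ in the induced subgraph $\mathcal G[\Sigma]$.

For $u\in V'$ let $\Sigma(u)=\{s:x_s(u)\neq0\}$, and put
$$\rho(u)=u\quad\text{if } u\in V,\qquad\quad \rho(u)=\sum_{s\in\Sigma(u)}x_s(u)\,m_{\Sigma(u)}(s)\in W\quad\text{otherwise.}$$
For $\tau\in L$ the graph $\mathcal G[\tau]$ has no edges, so $\rho$ is the identity on $A(\tau)$.

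*$\rho$ is a morphism.* Let $A\in\mathcal F'$. If $A\subset V$, then $A\in\mathcal F$ and there is nothing to show. Otherwise the set $\Sigma=\{s:x_s|_A\neq0\}$ meets $T$.

Consider the pairs of functionals

- $(x_s,x_t)$, where $\{s,t\}$ is an edge of $\mathcal G$;
- $(x_t,y)$, where $t\in T$ and $y\in (V')^*$ vanishes on $W$.

On $V$, and on each $A(\tau)$ with $\tau\in L$, one member of every such pair is zero. By Lemma 3.3 and the definition of $\mathcal F'$, every such pair is linearly dependent on $A$.

It follows that the functionals $x_s|_A$ belonging to one component of $\mathcal G[\Sigma]$ are non-zero multiples of each other. For $u\in A$ the set $\Sigma(u)$ is therefore a union of components of $\mathcal G[\Sigma]$. So on $A\setminus V$ the map $\rho$ agrees with the homomorphism
$$\rho_A(u)=\sum_{s\in\Sigma}x_s(u)\,m_\Sigma(s).$$

Now let $u\in A\cap V$, and choose $t\in\Sigma\cap T$. Each $y|_A$ as above is a multiple of $x_t|_A$, and $x_t(u)=0$. Hence $u\in W$. A component of $\mathcal G[\Sigma]$ with more than one vertex meets $T$, so all its coordinates vanish on $u$. Thus $\Sigma(u)$ consists of isolated vertices of $\mathcal G[\Sigma]$, and $\rho_A(u)=u=\rho(u)$. This proves $\rho|_A=\rho_A$.

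Finally, $\tau=m_\Sigma(\Sigma)$ meets $T$ by our choice of order. It spans no edge of $\mathcal G$, because its elements lie in different components of $\mathcal G[\Sigma]$. By 4.2(2) it is a simplex of $L$, and $\rho(A)\subset A(\tau)$. □

## 5. Markings and consequences

Let $P_1,P_2,\dots$ be abelian groups. We isolate what is needed to steer the construction towards these homotopy groups.

**5.1 Definition:** A *system of markings* with values in $P_*$ assigns to each family a set of *markings*, contravariantly with respect to morphisms. To each marking $\psi$ of $(V,\mathcal F)$ it assigns homomorphisms
$$\chi_\psi:\pi_n\mathcal C(V,\mathcal F)\to P_n,\qquad n\geq1,$$
compatible with inclusions of families. We require:

- **(M0)** The zero family has a marking, and compatible markings of a chain of families extend to the union.
- **(M1)** If $K$ is an $n$-sphere as in 4.4, embedded in $(V,\mathcal F)$, and $\chi_\psi[\kappa_K]=0$, then $\psi$ extends to $\mathcal F\cup\mathcal F_{CK}$.
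- **(M2)** If $L$ is the $n$-sphere of 4.3 and $a\in P_n$, then each marking of $\mathcal F$ extends to a marking $\psi$ of $\mathcal F\cup\mathcal F_L$ with $\chi_\psi[\kappa_L]=a$.

**5.2 Theorem:** For each system of markings there is a definable family $(V,\mathcal F)$ with a marking $\psi$ such that $\chi_\psi:\pi_n\mathcal C(V,\mathcal F)\to P_n$ is an isomorphism for all $n\geq2$, and also for $n=1$ if $q\geq3$. If all $P_n$ are countable, $V$ can be chosen countable.

**Proof** Let $n$ be in the stated range, and let $(V,\mathcal F,\psi)$ be a marked definable family.

*Each $a\in P_n$ lies in the image of $\chi$ in some marked extension.* Attach the sphere of 4.3 and extend the marking by (M2). Then pull it back along the retraction of Proposition 4.5.

*Each $\alpha\in\pi_n\mathcal C(V,\mathcal F)$ with $\chi_\psi(\alpha)=0$ dies in some marked extension.* Represent $\alpha$ by a complex $K$ and a map $g:S\to V$ as in Lemma 2.4(3), and extend $g$ linearly. Put $V_1=V\oplus A(S)$, and let $\mathcal F_1$ consist of the finitely generated subgroups whose projection to $V$ belongs to $\mathcal F$. Pulling back forms shows that $(V_1,\mathcal F_1)$ is an extension. The projection is a retraction, so $\psi$ extends to it.

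The homomorphism
$$A(S)\to V_1,\qquad a\mapsto(g(a),a),$$
embeds $K$ in $(V_1,\mathcal F_1)$, with complement $Y=V$. The class $[\kappa_K]$ projects to $\alpha$. By Lemma 2.4(2) it is therefore the image of $\alpha$ under the inclusion, and so lies in the kernel of $\chi$. We extend the marking over $\mathcal F_1\cup\mathcal F_{CK}$ by (M1), and then over the extension of Proposition 4.5 by means of $\rho$. There $\kappa_K$ factors through $\kappa_{CK}$, whose source is contractible.

Now start with the zero family. Given a marked definable family, well-order the elements of all the groups $P_n$ and of all the kernels of $\chi_\psi$. Treat them one after the other, taking unions at limit ordinals by 4.1 and (M0). Repeat this round countably many times and take the union once more. Since homotopy groups commute with directed unions, $\chi$ is bijective on the result.

Each step raises the rank of $V$ by a finite amount, and in the countable case each round has countably many steps. □

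## 6. Markings from homotopy colimits

**Linear markings**

For a family $\mathcal F$ let $\iota$ be the functor $A\mapsto A$ on the poset $\mathcal F$, and put
$$h_n(\mathcal F)=H_{n-1}(\mathcal F;\iota).$$
These are the homotopy groups of the homotopy colimit of the $BA$, formed in simplicial abelian groups. A morphism $\rho$ gives a map of posets and natural homomorphisms $A\to\rho(A)$. So $h_n$ is a functor for all morphisms of families.

For a coset $c$ let $\hat A_c\subset V\oplus\mathbb Z$ be generated by $c\times\{1\}$. The exact sequence
$$0\to A_c\to\hat A_c\to\mathbb Z\to0$$
of functors on $\mathcal C=\mathcal C(V,\mathcal F)$ defines
$$\delta:H_n(\mathcal C;\mathbb Z)\to H_{n-1}(\mathcal C;c\mapsto A_c)\to h_n(\mathcal F).$$

**6.1 Lemma:** Let $(L,K)$ be admissible and let $K$ be embedded in $(V,\mathcal F)$. Then $\delta$ and $\kappa_L$ induce maps
$$H_m(L,K)\to h_m(\mathcal F_L,\mathcal F_K)\cong h_m(\mathcal F\cup\mathcal F_L,\mathcal F),$$
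which are bijective for $m\geq2$ and injective with free cokernel for $m=1$.

**Proof** A chain in $\mathcal F\cup\mathcal F_L$ lies in whichever of the two families contains its largest member. This gives the isomorphism on the right.

By 2.6 we may compute the middle group on $(\mathcal P_L,\mathcal P_K)$. There the exact sequence becomes $0\to A(\tau)\to\mathbb Z^\tau\to\mathbb Z\to0$. The functor $\tau\mapsto\mathbb Z^\tau$ is the sum of the free functors represented by the vertices. Its relative homology is therefore $\mathbb Z^T$, concentrated in degree $0$. The claim follows from the long exact sequence. □

**6.2 Proposition:** Define a marking of $\mathcal F$ to be a sequence of homomorphisms $\psi_n:h_n(\mathcal F)\to P_n$, and let $\chi_\psi$ be the Hurewicz homomorphism followed by $\psi_n\delta$. This is a system of markings.

**Proof** (M0) holds because $h_n$ commutes with directed unions.

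For (M1) put $L=CK$. Then $H_*(L,K)$ is $\mathbb Z$, concentrated in degree $n+1$. By Lemma 6.1 the relative groups in the exact sequences
$$h_{m+1}(\mathcal F\cup\mathcal F_L,\mathcal F)\xrightarrow{\ \partial\ }h_m(\mathcal F)\to h_m(\mathcal F\cup\mathcal F_L)\to h_m(\mathcal F\cup\mathcal F_L,\mathcal F),\qquad m\geq1,$$
are free. So $\psi_m$ extends if and only if $\psi_m\partial=0$. The source of $\partial$ is zero unless $m=n$. For $m=n$ its image is generated by $\delta(\kappa_K)_*[K]$, by naturality of $\delta$, and $\psi_n$ sends this element to $\chi_\psi[\kappa_K]=0$.

In (M2) we have $\mathcal F_K=\{0\}$, so $h_m(\mathcal F\cup\mathcal F_L)=h_m(\mathcal F)\oplus h_m(\mathcal F_L)$. By Lemma 6.1 the element $\delta(\kappa_L)_*[L]$ generates an infinite cyclic direct summand of $h_n(\mathcal F_L)$. We may send it to $a$. □

**Rational markings**

Linear markings do not see Whitehead products. Rationally we can capture them by replacing $A$ with the exterior algebra $\Lambda A^*$.

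**6.3** Let $\Omega_k$ be the algebra of rational polynomial forms on $\Delta^k$, and let $A_{PL}$ be the associated functor on simplicial sets. Let $X$ be a simply connected rational space of finite rational type, with minimal model $(\Lambda U,d)$. We use the following facts from [5] and [7, §17].

- The Sullivan realization $\langle\Lambda U\rangle$ is a Kan complex weakly equivalent to $X$.
- Simplicial maps $Z\to\langle\Lambda U\rangle$ correspond to maps of differential graded algebras $\Lambda U\to A_{PL}(Z)$.
- There is an isomorphism $\pi_n\langle\Lambda U\rangle\cong\mathrm{Hom}(U^n,\mathbb Q)$. On maps from an $n$-sphere which vanish on $U^{<n}$ it is given by integration.
- The map $\langle\Lambda U\rangle\to\langle\Lambda U^{<n}\rangle$ is a Kan fibration, and its base has homotopy groups only in degrees $2,\dots,n-1$.

**6.4 Definition:** $X$ has *small positive weights* if its minimal model admits a second grading by weight, $U^m=\bigoplus_{1\leq j\leq m}U^m_j$, which is extended multiplicatively and preserved by $d$.

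**6.5** Let $F$ be a contravariant diagram of non-negatively graded rational cochain complexes on a poset. Its Thom–Whitney totalization $\mathrm{Tot}\,F$ consists of the rules which assign to each chain $p_0\leq\dots\leq p_k$ an element of $\Omega_k\otimes F(p_0)$, compatibly with faces and degeneracies. Integration is a quasi-isomorphism from $\mathrm{Tot}\,F$ to the total cochain complex of the poset with coefficients in $F$ [10]. Restriction to a subposet is surjective, since polynomial forms extend from $\partial\Delta^k$ to $\Delta^k$.

We put
$$\mathcal A(\mathcal F)=\mathrm{Tot}(A\mapsto\Lambda A^*),$$
where $A^*$ has degree $1$, weight $1$ and zero differential. This is a commutative differential graded algebra with weights, contravariant for all morphisms of families. It takes unions of chains to limits, and
$$\mathcal A(\mathcal F\cup\mathcal F_L)=\mathcal A(\mathcal F)\times_{\mathcal A(\mathcal F_K)}\mathcal A(\mathcal F_L).\tag{$*$}$$

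There is a map of differential graded algebras $e:\mathcal A(\mathcal F)\to A_{PL}(D(V,\mathcal F))$. On a simplex $(c_0\subseteq\dots\subseteq c_k;v_0,\dots,v_k)$ it takes the component at $A_{c_0}\subseteq\dots\subseteq A_{c_k}$ and substitutes $\sum_i x(v_i-v_0)\,dt_i$ for $x\in A_{c_0}^*$.

For a finite complex $J$ with ordered vertices let $\tilde J$ be the simplicial set of all $(\tau_0\subseteq\dots\subseteq\tau_k;\,s_0\leq\dots\leq s_k)$ with $s_i\in\tau_0$. As in Lemma 2.4(1), its projections to $\mathcal P_J$ and to $J$ are weak equivalences. Sending $\tau_i$ to $\kappa_J(\tau_i)$ and $s_i$ to $s_i-o$ lifts $\kappa_J$ to a map $\tilde J\to D(A(S),\mathcal F_J)$.

**6.6 Lemma:** For $K\subset L$ and each weight $j\geq1$ the map
$$e:H^m\big(\mathcal A(\mathcal F_L,\mathcal F_K)\big)_j\to H^m(\tilde L,\tilde K;\mathbb Q)$$
is bijective for $m>j$ and surjective for $m=j$. Here $\mathcal A(\mathcal F_L,\mathcal F_K)$ is the kernel of restriction.

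**Proof** Regard $\Lambda^jA(\tau)^*$ as the space of constant $j$-forms on the simplex $\Delta^\tau$. For $J=K$ or $L$ the map $e$ factors as
$$\mathcal A(\mathcal F_J)_j\to\mathrm{Tot}\,\Lambda^jA(\tau)^*\to\mathrm{Tot}\,A_{PL}(\Delta^\tau)\to A_{PL}(\tilde J),$$
with totalizations over $\tau\in\mathcal P_J$. The first map is a quasi-isomorphism by 2.6.

Let $C^*$ denote rational simplicial cochains. The diagram $\tau\mapsto C^i(\Delta^\tau)$ is the product of the cofree diagrams at the $i$-simplices of $J$. So its cohomology is $C^i(J)$, concentrated in degree $0$. Comparing by integration, we see that $A_{PL}(J)\to\mathrm{Tot}\,A_{PL}(\Delta^\tau)$ is a quasi-isomorphism. So is $A_{PL}(J)\to A_{PL}(\tilde J)$, and hence so is the third map.

Integration maps the constant $j$-forms on $\Delta^\tau$ injectively to the $j$-cocycles. Both spaces have dimension $\binom{\dim\tau}{j}$, so this is a bijection. Therefore $\Lambda^jA(\tau)^*\to C^{\geq j}(\Delta^\tau)$ is a quasi-isomorphism. This identifies the middle map, naturally in $J$, with the inclusion $C^{\geq j}(J)\to C^*(J)$.

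The map in the statement is thus the one induced by $C^{\geq j}(L,K)\to C^*(L,K)$. □

**6.7 Proposition:** Let $X$ have small positive weights. Define a marking of $\mathcal F$ to be a weight-preserving map of differential graded algebras $\psi:\Lambda U\to\mathcal A(\mathcal F)$. Let $\chi_\psi$ be induced by the map $D(V,\mathcal F)\to\langle\Lambda U\rangle$ corresponding to $e\psi$. This is a system of markings with values in $\pi_*X$.

**Proof** The zero family is marked by $\psi(U)=0$, and the rest of (M0) was noted in 6.5. By $(*)$ it suffices in (M1) and (M2) to extend from $\mathcal F_K$ to $\mathcal F_L$. We do so on a bihomogeneous basis of $U$, in the order of increasing degree.

(M1) Put $L=CK$. Suppose the extension $\psi'$ is defined on $U^{<m}$, and let $u\in U^m_j$ be a basis element. By minimality $du\in\Lambda U^{<m}$. Choose $\xi\in\mathcal A(\mathcal F_L)$ of degree $m$ and weight $j$ which agrees with $\psi(u)$ on $\mathcal F_K$. Then
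$$z=\psi'(du)-d\xi$$
is a relative cocycle of degree $m+1>j$. If $z=d\zeta$ for a relative $\zeta$ of weight $j$, we can put $\psi'(u)=\xi+\zeta$. By Lemma 6.6 it suffices to show that $e(z)$ is zero in $H^{m+1}(\tilde L,\tilde K;\mathbb Q)$. This group vanishes unless $m=n$.

Let $m=n$. By hypothesis the map $\tilde K\to\langle\Lambda U\rangle$ given by $e\psi$ is null-homotopic, so it extends to a map $f:\tilde L\to\langle\Lambda U\rangle$. The two maps $\tilde L\to\langle\Lambda U^{<n}\rangle$ given by $f$ and by $e\psi'$ agree on $\tilde K$. They are homotopic relative to $\tilde K$, since the obstructions lie in the cohomology of $(\tilde L,\tilde K)$ in degrees less than $n$. By lifting the homotopy we may assume that $f$ and $e\psi'$ agree on $\Lambda U^{<n}$. Then $f(u)-e(\xi)$ is a relative form with differential $e(z)$.

(M2) Put $\psi'=0$ on $U^{<n}$. For a basis element $u\in U^n_j$ we have $j\leq n$. So Lemma 6.6 provides a cocycle $\psi'(u)$ of weight $j$ whose integral over $\tilde L$ is $a(u)$. For $u\in U^m_j$ with $m>n$, the cocycle $\psi'(du)$ is exact by the same lemma, and we let $\psi'(u)$ be a primitive of weight $j$. By 6.3 the resulting map $\tilde L\to\langle\Lambda U\rangle$ represents $a$. □

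## 7. Applications

**Products of Eilenberg–Mac Lane spaces**

**7.1 Theorem:** Let $P_1,P_2,\dots$ be abelian groups.

1. For $q\geq3$ there are a torsion-free nilpotent group $G$ of class at most $q$ and a weak equivalence $E(q,G)\to\prod_{n\geq1}K(P_n,n)$.
2. There is a torsion-free nilpotent group $G$ of class at most $2$ such that the universal covering of $B(2,G)$ is weakly equivalent to $\prod_{n\geq2}K(P_n,n)$.

If the $P_n$ are countable, $G$ can be chosen countable.

**Proof** Apply Theorem 5.2 to the markings of Proposition 6.2. By the universal coefficient theorem each homomorphism
$$\psi_n\delta:H_n(\mathcal C(V,\mathcal F))\to P_n$$
comes from a class in $H^n(\mathcal C(V,\mathcal F);P_n)$. These classes define a map to $\prod K(P_n,n)$ which induces $\chi_\psi$ on homotopy groups.

For $q\geq3$ this map is a weak equivalence. For $q=2$ we omit the factor $n=1$ and pass to the universal covering. Lemma 2.4(1) and Proposition 3.2 identify $\mathcal C(V,\mathcal F)$ with $E(q,G)$. □

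Since $E(q,G)$ is a covering of $B(q,G)$, this answers the question raised in the introduction.

**7.2 Corollary:** For every $q\geq2$ and every sequence $P_2,P_3,\dots$ of abelian groups there is a torsion-free nilpotent group $G$ of class at most $q$ with $\pi_nB(q,G)\cong P_n$ for all $n\geq2$. □

**Rational spaces**

**7.3 Theorem:** Let $X$ be a simply connected rational space of finite rational type with small positive weights. For each $q\geq2$ there is a countable torsion-free nilpotent group $G$ of class at most $q$ such that the universal covering of $B(q,G)$ is weakly equivalent to $X$. For $q\geq3$ we can arrange that this covering is $E(q,G)$.

**Proof** Apply Theorem 5.2 to the markings of Proposition 6.7. The resulting map $D(V,\mathcal F)\to\langle\Lambda U\rangle$ is bijective on $\pi_n$ for $n\geq2$, and also for $n=1$ if $q\geq3$. Now use Lemma 2.4(1) and Proposition 3.2. □

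For example, the model $\Lambda(x,y)$ of $\mathbb CP^m$ with $dy=x^{m+1}$ has weights $1$ and $m+1$ in degrees $2$ and $2m+1$. So the theorem applies to the rationalization of $\mathbb CP^m$.

**7.4 Corollary:** Let $\mathfrak g$ be a graded Lie algebra over $\mathbb Q$ of finite type, concentrated in positive degrees. For each $q\geq2$ there is a nilpotent group $G$ such that $\bigoplus_{n\geq1}\pi_{n+1}B(q,G)$, with the Samelson product, is isomorphic to $\mathfrak g$.

**Proof** The cochain algebra of $\mathfrak g$ is a minimal Sullivan algebra with $U^{n+1}=\mathrm{Hom}(\mathfrak g_n,\mathbb Q)$ and homotopy Lie algebra $\mathfrak g$ [7]. Its differential is dual to the bracket, so it preserves weights if we give $U^{n+1}$ the weight $n$. □

**7.5 Remark:** The distinction between $q=2$ and $q\geq3$ in Theorems 7.1 and 7.3 is necessary, because a simply connected $E(2,G)$ is contractible [3], [11].

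For $q\geq3$ we do not know whether every connected homotopy type occurs as $E(q,G)$. Our results do not cover the integral sphere $S^2$, or spaces with prescribed non-abelian fundamental group. The groups we construct are in general not finitely generated.

## Appendix

### A. Proof of Lemma 3.4

We evaluate the Lie functor on an Eilenberg–Mac Lane complex, as in Curtis' work on the lower central series of a simplicial group [6]. Over $\mathbb Q$ the computation is short.

The vector spaces $Z_k=A(\{0,\dots,k\})^*$ form a simplicial vector space. An element of $Z_k$ is the same as a normalized rational $1$-cocycle on $\Delta^k$, so $Z$ is the standard model of $K(\mathbb Q,1)$.

The $k$-simplices of the levelwise tensor power $Z^{\otimes q}$ are the $q$-linear forms on $A(\{0,\dots,k\})$. The shuffle map is a quasi-isomorphism and is compatible with the symmetries. Hence $\pi_*(Z^{\otimes q})$ is $\mathbb Q$, concentrated in degree $q$, and $\Sigma_q$ acts on it by the sign.

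The Lie forms constitute the image $M\subset Z^{\otimes q}$ of the idempotent $\theta/q\in\mathbb Q[\Sigma_q]$. So $\pi_*M$ is the image of $\theta$ on the sign representation. The element $\theta$ is a product of factors $1-\gamma_i$ for $2\leq i\leq q$, where $\gamma_i$ is a cyclic permutation of the first $i$ places. Since $\gamma_3$ is even, $\theta$ acts as zero if $q\geq3$. For $q=2$ it acts by $2$. Thus $M$ is contractible for $q\geq3$ and is a $K(\mathbb Q,2)$ for $q=2$.

Now order $S$, so that $J$ becomes a simplicial subset of the simplex $\Delta^S$. The given compatible Lie forms define a simplicial map $J\to M$, which is null-homotopic under either hypothesis. Since $M$ is a Kan complex, the map extends over $\Delta^S$. Its value on the top simplex is the required Lie form on $A(S)$. □
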